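\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{plemma}{Poincar\'e lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Ob}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\pfi}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}

\title{Faddeev-Skyrme minimizers in homogeneous spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koshkin's existence theorems for the Faddeev-Skyrme
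energy of maps from a closed $3$-manifold into a compact simply connected
homogeneous space. They provide a minimizer in every $2$-homotopy sector and,
for symmetric targets, in every homotopy sector. The only analytic results we
quote are the Sobolev embeddings and the linear Poincar\'e lemma. The gauge is
fixed by minimizing the $W^{1,2}$ norm of a connection, and the nonlinear terms
pass to the limit by the Maurer-Cartan equation. A second application of the
same lemmas shows that the target need not be symmetric.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

In the models of Skyrme and Faddeev a particle is a map from a
three-dimensional domain into $SU_2$ or $S^2$ that minimizes an energy in its
homotopy class. The energy is the Dirichlet integral plus a quartic term, whose
purpose is to keep the topology from disappearing in a limit. On closed
$3$-manifolds D.~Auckly and L.~Kapitanski constructed minimizers for maps into
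compact Lie groups \cite{AK1} and into $S^2$ \cite{AK2}. In the second paper a
map is written as $u\pfi$, with $\pfi$ smooth and $u$ group valued, and the
Abelian ambiguity in $u$ is removed by Hodge theory.

S.~Koshkin extended this approach to homogeneous spaces $G/H$ in his thesis
\cite{K1} and in \cite{K2}, which contain the only proof of the general result
known to us. He develops a gauge calculus on pullbacks of the bundle $G\to G/H$
and removes the ambiguity by quoting K.~Uhlenbeck's compactness theorem
\cite{Ul,We}. He then applies compensated compactness \cite{RRT} twice, to the
energy and to the homotopy invariant. The second application works only for
symmetric spaces.

Here we prove the same theorems without these three tools. In particular, the
gauge-fixing is proved in full, and the proof involves neither the Coulomb
condition nor the implicit function theorem.

\subsection{Main results}

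Let $M$ be a closed connected Riemannian $3$-manifold and $X=G/H$, where $G$ is
compact, connected and simply connected, and $H<G$ is closed and connected. We
embed $G$ into an orthogonal group $O_d$. Products of maps and forms are matrix
products, and Sobolev maps into $G$ are matrix valued Sobolev functions with
values in $G$ a.e. For $1$-forms we write
$[\alpha,\beta]=\alpha\wedge\beta+\beta\wedge\alpha$.

Fix an $\Ad$-invariant inner product on $\g$. The {\it coisotropy form}
$\omega^\perp$ is the form on $X$ whose pullback to $G$ is
$g\pr_{\h^\perp}(g^{-1}dg)g^{-1}$. The {\it Faddeev-Skyrme energy} of
$\psi:M\to X$ is
\begin{equation}\label{energy}
E(\psi)=\int_M\frac12|\psi^*\omega^\perp|^2
+\frac14|\psi^*\omega^\perp\wedge\psi^*\omega^\perp|^2\,dm.
\end{equation}
The pointwise norm of a form may be either the Euclidean or the operator norm.

We recall the classes of maps introduced in \cite{K1}. Fix a smooth map
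$\pfi:M\to X$, and let $\h_\pfi\subset M\times\g$ have the fiber $g\h g^{-1}$ at
the points where $\pfi=gH$. For $u\in W^{1,2}(M,G)$ decompose
$a:=u^{-1}du=a^{\|}+a^\perp$ along $\h_\pfi\oplus\h_\pfi^\perp$.

\begin{definition}[Admissible lifts]
The space $\E$ consists of all $u\in W^{1,2}(M,G)$ with $a^{\|}\in W^{1,2}$ and
$a^\perp\wedge a^\perp\in L^2$. We write $u_n\wto u$ in $\E$ if
\[
u_n\wto u\ \text{ in }W^{1,2},\qquad
a_n^{\|}\wto a^{\|}\ \text{ in }W^{1,2},\qquad
a_n^\perp\wedge a_n^\perp\wto a^\perp\wedge a^\perp\ \text{ in }L^2.
\]
A subset of $\E$ is called closed if it contains the limits of such sequences of
its elements. The space $\E'$ of strongly admissible lifts is the sequentially
weak closure of $C^\infty(M,G)$, i.e.\ the smallest closed subset of $\E$
containing it.
\end{definition}

Let $\g_1,\dots,\g_N$ be the simple ideals of $\g$. The formula
$\langle\xi,\eta\rangle:=\big(c_k\tr(\pr_{\g_k}\!\xi\,\pr_{\g_k}\!\eta)\big)_{k=1}^N$
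defines a symmetric $\Ad$-invariant pairing with values in $\R^N$. We extend it
to forms by the wedge product and set
\[
\tau(\alpha):=\langle\alpha,\alpha\wedge\alpha\rangle,\qquad
\Theta:=\tau(g^{-1}dg).
\]
The constants $c_k$ are those of \cite{AK1}; all we need is that they make the
periods of $\Theta$ integral. Thus $u^*\Theta=\tau(a)$, and we will see that
this form is integrable for $u\in\E$. For oriented $M$ put
\[
\Stab_\pfi:=\{w\in C^\infty(M,G)\mid w\pfi=\pfi\},\qquad
\Ob_\pfi:=\Big\{\int_Mw^*\Theta\ \Big|\ w\in\Stab_\pfi\Big\}\subset\Z^N.
\]
Continuous $w$ give the same set $\Ob_\pfi$, since a continuous section of a
smooth bundle is homotopic to a smooth one.

\begin{definition}[Sectors]
The $2$-homotopy sector of $\pfi$ is $\E\pfi:=\{u\pfi\mid u\in\E\}$. Its
homotopy sector is
\[
\E'_\pfi:=\Big\{u\pfi\ \Big|\ u\in\E',\ \int_Mu^*\Theta\in\Ob_\pfi\Big\}.
\]
As in \cite{K1}, the integral constraint is void if $M$ is not orientable.
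\end{definition}

These names come from the homotopy classification of continuous maps in
\cite{K1}, which plays no part in our proofs. The next two statements are
Theorems 3 and 4 of \cite{K1}.

\begin{theorem}\label{T1}
For every smooth $\pfi$ the energy attains its minimum on $\E\pfi$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $X$ is symmetric, so that $[\h^\perp,\h^\perp]\subset\h$. Then for
every smooth $\pfi$ the energy attains its minimum on $\E'_\pfi$.
\end{theorem}

The method also covers the case that \cite{K1,K2} leave open.

\begin{theorem}\label{T3}
The conclusion of Theorem \ref{T2} holds for every $X=G/H$ as above.
\end{theorem}

Several ideas below are borrowed. The overall plan, to treat $a^{\|}$ as a
connection whose curvature is bounded by the energy, comes from
\cite{AK2,K1}. Lemma \ref{global} is the three-dimensional $L^2$ case of
Uhlenbeck's theorem. We keep her continuity argument along dilations and her
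comparison of transition functions \cite{Ul}, and do the gluing by a standard
averaging device. Selecting a gauge by minimization is familiar for the $L^2$
norm \cite{He,Sc}. The shortcut here is to minimize the $W^{1,2}$ norm, for
which the first variation gives the required estimate at once; we do not know
an earlier source for this. Writing a quadratic term as a differential is the
classical way to prove weak continuity of minors \cite{Ba}. Lemma \ref{add} is
the Polyakov-Wiegmann identity, and Lemma \ref{parts} is a variant of the weak
continuity of helicity, cf.\ \cite[Section 4]{AK2}.

\subsection{Short summary}

Section \ref{S2} fixes the gauge, first on a ball and then on $M$. In Section
\ref{S31} we express the problem in local frames. Theorem \ref{T1} is proved in
Section \ref{S32} and Theorem \ref{T2} in Section \ref{S33}. Section \ref{S34}
contains the proof of Theorem \ref{T3} and is not needed for the other two.

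\section{Gauge-fixing on coset bundles}\label{S2}

In this section $H$ is any closed subgroup of $G$, possibly $G$ itself. For a
$\g$-valued $1$-form $A$ and a map $h$ into $G$ we use the notation
\[
A^h:=h^{-1}Ah+h^{-1}dh,\qquad F(A):=dA+A\wedge A,
\]
so that $(A^h)^k=A^{hk}$ and $F(A^h)=h^{-1}F(A)h$. The letter $c$ stands for
constants that may change from line to line.

\subsection{Connections on a ball}

Let $B\subset\R^3$ be the unit ball. The embeddings $W^{1,2}(B)\subset L^4(B)$
and $W^{1,4}(B)\subset C^0(\overline B)$ are compact. Together with the H\"older
inequality they show that multiplication $W^{2,2}\times W^{l,2}\to W^{l,2}$ is
bounded for $l=1,2$. They also show that composition with a smooth function is
continuous on $W^{2,2}$ and preserves bounded sets.

We need one more linear fact. It is obtained by taking $\xi=RA$ and
$\eta=R\,dA$, where $R$ is the regularized Poincar\'e operator of \cite{CM}.

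\begin{plemma}
Every $1$-form $A\in W^{1,2}(B)$ can be written as $A=d\xi+\eta$ with
\[
\|\xi\|_{W^{2,2}}\le c\|A\|_{W^{1,2}},\qquad
\|\eta\|_{W^{1,2}}\le c\|dA\|_{L^2}.
\]
\end{plemma}

Two elementary remarks will be used twice each. First, for
$h_n\in W^{2,2}(B,H)$,
\begin{equation}\label{boot}
A_n\text{ and }A_n^{h_n}\text{ bounded in }W^{1,2}
\quad\Longrightarrow\quad h_n\text{ bounded in }W^{2,2}.
\end{equation}
Indeed, $dh_n=h_nA_n^{h_n}-A_nh_n$ is bounded in $L^4$, and differentiating
this identity bounds $\nabla dh_n$ in $L^2$.

Second, for some $\delta>0$ the nearest point projection $\Pi$ onto $H$ is smooth
on the $2\delta$-neighborhood of $H$ in the Euclidean space of matrices.
Multiplication by an orthogonal matrix is an isometry of that space, so
\begin{equation}\label{equiv}
\Pi(hYh')=h\,\Pi(Y)\,h'\qquad\text{for }h,h'\in H.
\end{equation}

\begin{lemma}[Local gauge]\label{local}
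For every $K>0$ there are $r\in(0,1)$ and $K'>0$ with the following property. If
$A\in W^{1,2}(B)$ is an $\h$-valued $1$-form and $\|F(A)\|_{L^2(B)}\le K$, then
$\|A^h\|_{W^{1,2}(rB)}\le K'$ for some smooth $h:rB\to H$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the Hilbert norm and the inner product
of $W^{1,2}(B)$, and set
\[
\nu(A):=\inf\{\|A^h\|\mid h\in W^{2,2}(B,H)\}.
\]

\step{Continuity}
Let $A_n\to A$ in $W^{1,2}$ and choose $h_n$ with
$\|A_n^{h_n}\|\le\nu(A_n)+1/n$. Pass to a subsequence realizing
$\liminf\nu(A_n)$. Since $\nu(A_n)\le\|A_n\|$, by \eqref{boot} we may assume that
$h_n\wto h$ in $W^{2,2}$, hence $h_n\to h$ in $C^0$ and in $W^{1,2}$. Then
$A_n^{h_n}\to A^h$ in $L^2$, and so
\[
\nu(A)\le\|A^h\|\le\liminf\nu(A_n).
\]
Thus $\nu$ is lower semicontinuous, and the case $A_n=A$ shows that the infimum
is attained. As an infimum of continuous functions, $\nu$ is also upper
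semicontinuous.

\step{First variation}
We claim that for a constant $c_0$ independent of $A$
\begin{equation}\label{quad}
\nu(A)\le c_0\big(\|F(A)\|_{L^2}+\nu(A)^2\big).
\end{equation}
Both sides are gauge invariant, so we may assume that $\|A\|=\nu(A)$. Write
$A=d\xi+\eta$ by the Poincar\'e lemma, with $\xi,\eta$ taking values in $\h$.
The function $t\mapsto\|A^{\exp t\xi}\|^2$ is smooth and has a minimum at $t=0$,
which gives $(A,\,d\xi+A\xi-\xi A)=0$. Consequently
\[
\|A\|^2=(A,\,\eta-A\xi+\xi A)\le c\|A\|\big(\|dA\|_{L^2}+\|A\|^2\big).
\]
Since $\|dA\|_{L^2}\le\|F(A)\|_{L^2}+c\|A\|^2$, this proves \eqref{quad}.

\step{Dilation}
For $0\le t\le1$ let $A_t$ be the pullback of $A$ by $x\mapsto tx$. A change of
variables and the H\"older inequality give
\[
\|A_t\|_{L^2}^2\le c\,t^{1/2}\|A\|_{L^4}^2,\qquad
\|\nabla A_t\|_{L^2}^2\le t\|\nabla A\|_{L^2}^2,\qquad
\|F(A_t)\|_{L^2}\le t^{1/2}K.
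\]
The path $t\mapsto A_t$ is continuous in $W^{1,2}$. This is clear for smooth
$A$, and follows in general by density from the first two bounds. Choose
$r\in(0,1)$ with $r^{1/2}K<1/(4c_0^2)$. By \eqref{quad} the continuous function
$t\mapsto\nu(A_t)$ cannot take the value $1/(2c_0)$ on $[0,r]$. It vanishes at
$t=0$, so $\|A_r^h\|<1/(2c_0)$ for some $h\in W^{2,2}(B,H)$.

Approximating $h$ in $W^{2,2}$ by smooth matrix functions and applying $\Pi$, we
get a smooth map into $H$ that satisfies the same strict inequality. It remains
to undo the dilation.
\end{proof}

\subsection{Connections on coset bundles}

We describe the bundle $\pfi^*G$ through its local sections. A {\it frame} is a
smooth map $s$ from an open subset of $M$ into $G$ with $sH=\pfi$. Frames exist
near every point, and two of them differ on the right by a smooth map into $H$.

A {\it connection} $A$ assigns to each frame $s$ an $\h$-valued $1$-form
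$A_s\in W^{1,2}_\loc$, compatibly with restriction, so that $A_{sh}=(A_s)^h$.
The function $|F(A)|:=|F(A_s)|$ does not depend on $s$. If $w\in\Stab_\pfi$ then
$ws$ is again a frame, and we set $(A^w)_s:=A_{ws}$. A sequence of connections
is {\it bounded} if its forms are bounded in $W^{1,2}_\loc$ in every fixed
frame. It is enough to check this for frames whose domains cover $M$.

\begin{lemma}[Global gauge]\label{global}
Let $A_n$ be connections with $\|F(A_n)\|_{L^2(M)}$ bounded. After passing to a
subsequence there are $w_n\in\Stab_\pfi$ such that $A_n^{w_n}$ is bounded.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} in a chart around each point of $M$. We obtain a finite
open cover $\{U_i\}$, independent of $n$, and frames $s_n^i$ on $U_i$ in which
the forms $A_n^i$ of $A_n$ are bounded in $W^{1,2}(U_i)$. Put
$h_n^{ij}:=(s_n^i)^{-1}s_n^j$. Then $A_n^j=(A_n^i)^{h_n^{ij}}$, so by
\eqref{boot} the maps $h_n^{ij}$ are bounded in $W^{2,2}_\loc(U_i\cap U_j)$.
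Along a subsequence they converge uniformly on compact sets.

Take a smooth partition of unity $\rho_i$ with compact supports
$S_i\subset U_i$. Fix $m$ so large that $|h_n^{ji}h_m^{ij}-1|<\delta$ on every
$S_i\cap S_j$ for all $n\ge m$. On $V_j:=\{\rho_j>0\}$ define
\[
k_n^j:=\Pi\Big(\sum_i\rho_i\,h_n^{ji}h_m^{ij}\Big),\qquad
w_n:=s_n^j\,k_n^j\,(s_m^j)^{-1}.
\]
The sum is within $\delta$ of $1$, so the $k_n^j$ are smooth maps into $H$,
bounded in $W^{2,2}_\loc(V_j)$. On $V_j\cap V_l$ we have
$k_n^l=h_n^{lj}k_n^jh_m^{jl}$ by \eqref{equiv}, and hence the two definitions of
$w_n$ agree there.

Since $w_ns_m^j=s_n^jk_n^j$ is a frame, $w_n\in\Stab_\pfi$. In the fixed frame
$s_m^j$ the connection $A_n^{w_n}$ has the form $(A_n^j)^{k_n^j}$, which is
bounded in $W^{1,2}_\loc(V_j)$. The sets $V_j$ cover $M$.
\end{proof}

\section{Faddeev-Skyrme models and minimization}

In this section we combine Lemma \ref{global} with the Maurer-Cartan equation.
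Local statements refer to the balls of a finite cover of $M$ by coordinate
balls, each with a frame defined near its closure.

\subsection{Faddeev-Skyrme energy}\label{S31}

Given $u\in W^{1,2}(M,G)$ and a frame $s$, put $g:=us$ and split
\[
g^{-1}dg=A+C,\qquad\text{with $A$ in $\h$ and $C$ in $\h^\perp$.}
\]
The map $g$ is a local lift of $\psi=u\pfi$, so $\psi^*\omega^\perp=gCg^{-1}$.
Therefore the energy density is $\frac12|C|^2+\frac14|C\wedge C|^2$. From
$g^{-1}dg=s^{-1}as+s^{-1}ds$ we read off
\begin{equation}\label{dict}
A=s^{-1}a^{\|}s+\pr_\h(s^{-1}ds),\qquad
C=s^{-1}(a^\perp+\pfi^*\omega^\perp)s.
\end{equation}

If $u_n\wto u$ in $W^{1,2}$, then $u_n^{-1}\to u^{-1}$ boundedly and in measure.
Hence $a_n\wto a$, $A_n\wto A$ and $C_n\wto C$ in $L^2$. By \eqref{dict} the
difference $C\wedge C-s^{-1}(a^\perp\wedge a^\perp)s$ is an affine expression in
$a^\perp$ with smooth coefficients. It follows that:
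\begin{itemize}
\item $u\in\E$ if and only if locally $A\in W^{1,2}$ and $C\wedge C\in L^2$;
\item $u_n\wto u$ in $\E$ if and only if $u_n\wto u$ in $W^{1,2}$ and locally
$A_n\wto A$ in $W^{1,2}$ and $C_n\wedge C_n\wto C\wedge C$ in $L^2$.
\end{itemize}

Changing $s$ to $sh$ changes $(A,C)$ to $(A^h,h^{-1}Ch)$. So for $u\in\E$ the
forms $A$ make up a connection. For $w\in\Stab_\pfi$, the pair $(A,C)$ of $uw$ in
the frame $s$ is the pair of $u$ in the frame $ws$. Thus $u\mapsto uw$ preserves
$\E$ and its convergence, leaves $u\pfi$ unchanged, and replaces the connection
$A$ by $A^w$.

Mollification shows that $d(f\,dg)=df\wedge dg$ in distributions for any matrix
functions $f,g\in W^{1,2}$. Taking $f=g^{-1}$ gives the Maurer-Cartan equation
$F(g^{-1}dg)=0$ for every $W^{1,2}$ map $g$ into $G$, that is
\begin{equation}\label{MC}
F(A)+dC+[A,C]+C\wedge C=0.
\end{equation}
This holds for any splitting of $g^{-1}dg$ into two $L^2$ forms. For our
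splitting $F(A)$ takes values in $\h$, while $dC+[A,C]$ takes values in
$\h^\perp$. Hence
\begin{equation}\label{curv}
F(A)=-\pr_\h(C\wedge C).
\end{equation}

\subsection{Primary minimization}\label{S32}

All three theorems rest on the next lemma. Theorem \ref{T1} is the case
$\mathcal S=\E$.

\begin{lemma}[Minimization]\label{min}
Let $\mathcal S\subset\E$ be nonempty, closed and invariant under right
multiplication by $\Stab_\pfi$. Then $E$ attains its minimum on
$\mathcal S\pfi$.
\end{lemma}

\begin{proof}
Choose $u_n\in\mathcal S$ so that $u_n\pfi$ is a minimizing sequence. We pass to
subsequences without changing notation.

\step{Gauge-fixing}
The energy bounds $C_n$ and $C_n\wedge C_n$ in $L^2$, and by \eqref{curv} it
bounds $F(A_n)$ in $L^2$. Replace $u_n$ by $u_nw_n\in\mathcal S$, with $w_n$ from
Lemma \ref{global}. The energies stay the same, and now $A_n$ is bounded in
$W^{1,2}$.

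\step{Compactness}
Since $dg_n=g_n(A_n+C_n)$, the maps $u_n$ are bounded in $W^{1,2}$. We may assume
that they converge weakly and a.e.\ to some $u\in W^{1,2}(M,G)$. Then
$C_n\wto C$ in $L^2$, and $A_n\to A$ weakly in $W^{1,2}$ and strongly in $L^4$.

\step{Closure}
By \eqref{MC},
\[
C_n\wedge C_n=-d(A_n+C_n)-A_n\wedge A_n-[A_n,C_n].
\]
Each term on the right converges in distributions to the corresponding term for
$u$. By \eqref{MC} for $u$, the limit is $C\wedge C$. The left side is bounded
in $L^2$, so $C\wedge C\in L^2$ and the convergence is weak in $L^2$. Thus
$u_n\wto u$ in $\E$, and $u\in\mathcal S$.

\step{Lower semicontinuity}
The energy density is a convex function of the pair $(C,C\wedge C)$, and these
pairs converge weakly in $L^2$. Summing over a partition of unity we get
$E(u\pfi)\le\liminf E(u_n\pfi)$.
\end{proof}

\subsection{Secondary minimization for symmetric spaces}\label{S33}

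To apply Lemma \ref{min} to a homotopy sector we must check that the constraint
survives gauge-fixing and weak limits. Whenever $3$-forms are integrated, $M$ is
assumed oriented.

By $\Ad$-invariance, $\langle\alpha,[\beta,\gamma]\rangle$ is symmetric in the
three $1$-forms. This gives the pointwise identity
\begin{equation}\label{cube}
\tau(\alpha+\beta)=\tau(\alpha)+3\langle\beta,\alpha\wedge\alpha\rangle
+3\langle\alpha,\beta\wedge\beta\rangle+\tau(\beta).
\end{equation}
Let $u\in\E$. In a frame $s$ we have $s^{-1}as=C+\beta$, where
$\beta:=A-s^{-1}ds\in W^{1,2}$. Therefore
\begin{equation}\label{theta}
u^*\Theta=\tau(C)+3\langle\beta,C\wedge C\rangle
+3\langle C,\beta\wedge\beta\rangle+\tau(\beta).
\end{equation}
All four terms are integrable, because $C$ and $C\wedge C$ are in $L^2$ and
$\beta$ is in $L^4$. (In \cite{K1} the form $u^*\Theta$ is defined by expanding
$\tau(a^{\|}+a^\perp)$ as in \eqref{cube}, so it is the same form.)

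\begin{lemma}[Additivity]\label{add}
If $u\in\E$ and $w\in\Stab_\pfi$, then
$\int_M(uw)^*\Theta=\int_Mu^*\Theta+\int_Mw^*\Theta$.
\end{lemma}

\begin{proof}
Put $\gamma:=dw\,w^{-1}$. Then $(uw)^*\Theta=\tau(a+\gamma)$,
$w^*\Theta=\tau(\gamma)$ and $d\gamma=\gamma\wedge\gamma$. Testing the equation
$da=-a\wedge a$ against the smooth form $\gamma$ gives
\[
\int_M\langle\gamma,a\wedge a\rangle=-\int_M\langle d\gamma,a\rangle
=-\int_M\langle a,\gamma\wedge\gamma\rangle.
\]
So the two mixed terms of \eqref{cube} cancel after integration.
\end{proof}

Now let $u_n\wto u$ in $\E$. Then $\beta_n\to\beta$ in $L^4$, so the last three
terms of \eqref{theta} converge in distributions. By a partition of unity,
\begin{equation}\label{reduce}
\tau(C_n)\to\tau(C)\text{ locally in distributions}
\quad\Longrightarrow\quad\int_Mu_n^*\Theta\to\int_Mu^*\Theta.
\end{equation}
The remaining term is handled by the following lemma, in which the splitting is
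arbitrary.

\begin{lemma}[Integration by parts]\label{parts}
Let $g_n\in W^{1,2}(B,G)$ and $g_n^{-1}dg_n=A_n+C_n$, where $A_n,C_n$ are
$\g$-valued. Suppose that $A_n\wto A$ in $W^{1,2}$, that $C_n\wto C$ in $L^2$,
and that $C_n\wedge C_n$ is bounded in $L^2$. Then
$\langle C_n,F(A_n)\rangle\to\langle C,F(A)\rangle$ in distributions.
\end{lemma}

\begin{proof}
By \eqref{MC} the forms $dC_n$ are bounded in $L^{4/3}$, so $dC_n\wto dC$ in
$L^{4/3}$. For $\chi\in C_c^\infty(B)$,
\[
\int_B\chi\langle C_n,F(A_n)\rangle
=\int_B\langle d(\chi C_n),A_n\rangle
+\int_B\chi\langle C_n,A_n\wedge A_n\rangle,
\]
as one sees by approximating $A_n$ in $W^{1,2}$ by smooth forms. The same
identity holds for $A$ and $C$. Since $A_n\to A$ strongly in $L^4$, both
integrals on the right converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $w\in\Stab_\pfi$. The set $\{u\in\E\mid uw\in\E'\}$ is closed and contains
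the smooth maps, so it contains $\E'$. Thus $\E'$ is invariant under
$\Stab_\pfi$. For non-orientable $M$ we conclude by Lemma \ref{min} with
$\mathcal S=\E'$.

For oriented $M$ take
\[
\mathcal S:=\Big\{u\in\E'\ \Big|\ \int_Mu^*\Theta\in\Ob_\pfi\Big\}.
\]
This set contains the constant map $1$. By Lemma \ref{add}, $\Ob_\pfi$ is a
subgroup of $\Z^N$ and $\mathcal S$ is invariant under $\Stab_\pfi$.

Since $X$ is symmetric, $C\wedge C$ takes values in $\h$, and \eqref{curv}
becomes $C\wedge C=-F(A)$. Hence $\tau(C)=-\langle C,F(A)\rangle$. By Lemma
\ref{parts} and \eqref{reduce}, the integral $\int_Mu^*\Theta$ is continuous
along convergent sequences in $\E$. As $\Ob_\pfi$ is a closed subset of $\R^N$,
the set $\mathcal S$ is closed. Lemma \ref{min} gives a minimizer in
$\mathcal S\pfi=\E'_\pfi$.
\end{proof}

\subsection{Secondary minimization for general spaces}\label{S34}

Symmetry was used only to express $C\wedge C$ through a curvature. In general
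this can be done with two curvatures. As in the Chern-Simons transgression
formula, we look at the segment joining $A$ to the flat form $A+C$. By
\eqref{MC}, at its midpoint
\begin{equation}\label{mid}
F(A+\tfrac12C)=\tfrac12F(A)-\tfrac14C\wedge C.
\end{equation}

For $u\in\E$, $\psi=u\pfi$ and $v\in W^{1,2}(M,G)$ define global forms
\[
\widehat C:=\tfrac12v^{-1}(\psi^*\omega^\perp)v,\qquad
\widehat A:=v^{-1}dv-\widehat C.
\]
Replacing $v$ by $vw$ replaces $\widehat A$ by $\widehat A^{\,w}$. Locally, with
$k:=g^{-1}v$,
\begin{equation}\label{hat}
\widehat C=\tfrac12k^{-1}Ck,\qquad
\widehat A=(A+\tfrac12C)^k,\qquad
F(\widehat A)=k^{-1}\big(\tfrac12F(A)-\tfrac14C\wedge C\big)k.
\end{equation}
The last equality uses $F(\alpha^k)=k^{-1}F(\alpha)k$ for a map $k$ that is only
in $W^{1,2}$. For smooth $\alpha$ this follows from the product rule and the
Maurer-Cartan equation. Mollifying $\alpha$ extends it to all $\alpha\in L^2$
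with $d\alpha\in L^1$, and $\alpha=A+\frac12C$ is such a form by \eqref{MC}.
From \eqref{hat} we obtain
\begin{equation}\label{two}
\tau(C)=2\langle C,F(A)\rangle-8\langle\widehat C,F(\widehat A)\rangle.
\end{equation}

Let $\mathcal R$ be the set of those $u\in\E$ for which $v$ can be chosen so
that $\widehat A\in W^{1,2}$. It contains the smooth maps, for which $v=1$ will
do.

\begin{lemma}\label{gen}
If $u_n\in\mathcal R$ and $u_n\wto u$ in $\E$, then $u\in\mathcal R$ and
$\int_Mu_n^*\Theta\to\int_Mu^*\Theta$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with these
properties. Choose $v_n$ with $\widehat A_n\in W^{1,2}$. By \eqref{hat} the forms
$\widehat C_n$, $\widehat C_n\wedge\widehat C_n$ and $F(\widehat A_n)$ are
bounded in $L^2$.

Apply Lemma \ref{global} with $H=G$ to the connections
$s\mapsto\widehat A_n^{\,s}$. In this case every smooth map into $G$ is a frame
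and the stabilizer is $C^\infty(M,G)$. So after multiplying $v_n$ on the right by
smooth maps we may assume that $\widehat A_n$ is bounded in $W^{1,2}$. Then
$v_n^{-1}dv_n=\widehat A_n+\widehat C_n$ is bounded in $L^2$, and we may assume
that $v_n\wto v$ in $W^{1,2}$.

Let $\widehat A,\widehat C$ be the forms of the pair $u,v$. Since $k_n\to k$
boundedly and in measure, $\widehat C_n\wto\widehat C$ in $L^2$. It follows that
$\widehat A_n\wto\widehat A$ in $L^2$, and therefore in $W^{1,2}$. This shows
that $u\in\mathcal R$.

Lemma \ref{parts} now applies both to $(A_n,C_n)$ and to
$(\widehat A_n,\widehat C_n)$. By \eqref{two} we get $\tau(C_n)\to\tau(C)$ in
distributions, and \eqref{reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Only the closedness of $\mathcal S$ for oriented $M$ in the proof of Theorem
\ref{T2} depended on symmetry. By Lemma \ref{gen} the set $\mathcal R$ is
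closed, so it contains $\E'$. By the same lemma $\int_Mu^*\Theta$ is then
continuous along convergent sequences in $\E'$. Hence $\mathcal S$ is closed for
every $X$.
\end{proof}

\section{Conclusions}

The proofs use the dimension of $M$ only through the Sobolev embeddings, the
scaling of curvature and the degree of $\Theta$. They use the target only
through the splitting $\g=\h\oplus\h^\perp$. In particular, Theorem \ref{T3}
covers the flag manifolds $SU_n/\mathbb T^{n-1}$, which are singled out as an
open case in \cite{K1}.

Other questions raised there are not settled by this method. We do not know
whether $\E'=\E$, whether every map of finite energy lies in a $2$-homotopy
sector of a smooth map, or whether the minimizers are continuous.

\end{document}
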